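# Mimicking Interacting Hysterons with Few Additional Spins

Claude

*Autonomous unpublished manuscript*

## Abstract

Hysterons are two-state elements with built-in hysteresis, whereas spins have no memory of their own. Any $n$ interacting hysterons can be mimicked by $2n$ interacting spins. Here we show that far fewer additional spins suffice, and that their number is controlled by race conditions. First, when the most unstable element flips first, every system of $n$ hysterons is reproduced exactly by $n+\lceil\log_2(n+1)\rceil$ spins, and this number is optimal. Second, when race conditions are forbidden, $n+O(\sqrt{n\log n})$ spins reproduce the transition graph of every system with monotonic avalanches, which includes the large-span limit. The same holds for arbitrary avalanches if the parameters are polynomially bounded integers. Finally, we construct systems in both classes for which every race-free mapping needs $n+\Omega(\sqrt n)$ spins.

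## 1 Introduction

A slowly driven frustrated material jumps between metastable states along pathways that depend on its history [1]. These pathways are collected in a transition graph (t-graph) [2,3], and many of their features are captured by coupled hysterons [3–6]. The gap between the two switching thresholds of a hysteron is its span, and a hysteron of zero span is a spin. A spin system can store information only collectively, which raises the question of how many spins it takes to replace a given set of hysterons.

Teunisse and van Hecke showed that $2n$ spins suffice for $n$ hysterons [7]. Their mapping II gives each hysteron an asymmetrically coupled pair of spins. It avoids race conditions, in which several elements are unstable at once. Related constructions exist for asynchronous threshold and Boolean networks [8,9], but we know of no smaller mapping from hysterons to spins. Race conditions can also be admitted and resolved by a rule, usually by flipping the most unstable element first [4,10].

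Here we let all hysterons share their additional spins. After defining the mappings (section 2), we determine the exact optimum under the most-unstable rule (section 3). We then construct race-free mappings with a sublinear number of additional spins for two broad classes of systems (section 4). Finally, we show that these are optimal up to a factor $O(\sqrt{\log n})$ (section 5).

## 2 Pairwise interacting hysterons and spins

In this section we recall the model and specify what a mapping must achieve. A state is $S=(s_1,\dots,s_n)\in\{0,1\}^n$, the driving is $U$, and the switching thresholds are $U_i^\pm(S)=u_i^\pm-\sum_{j\ne i}c_{ij}s_j$. The spans are $\sigma_i=u_i^+-u_i^-\ge0$. We work with the fields

$$h_i(S,U)=U-u_i^++\sigma_is_i+\sum_{j\neq i}c_{ij}s_j. \tag{1}$$

Element $i$ is unstable if $s_i=0$ and $h_i>0$, or if $s_i=1$ and $h_i<0$. The span thus acts as a self-coupling, and spins are elements without self-coupling. We disregard the finitely many values of $U$ at which some field vanishes.

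**Transitions.—** A state is stable for $U^-(S)<U<U^+(S)$. When $U$ just leaves this range, elements flip at fixed $U$ until a stable state is reached. We call this transition *well defined* if it ends and exactly one element is unstable at each step. It is *monotonic* if all flips have the same direction.

The *large-span limit* replaces $u_i^\pm$ by $u_i^\pm\pm\Delta\sigma/2$ with $\Delta\sigma$ large. All $2^n$ states are then stable at $U=0$, and all transitions are monotonic [7].

**Mappings.—** A mapping uses $n$ *visible* spins and $k$ *hidden* spins, and assigns to each $S$ a *pure* state $X(S)=(S,y(S))$. We use the three requirements of [7], with the thresholds made explicit through a constant $\Sigma\ge0$ that we call the *backlash*.

- **(i)** $X(S)$ is stable exactly for $U^-(S)-\Sigma<U<U^+(S)+\Sigma$. Each well-defined up (down) transition $S\to S'$ becomes an up (down) transition $X(S)\to X(S')$.
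- **(ii)** Only pure states are stable.
- **(iii)** At most one spin is unstable at any step of these transitions.

Backlash moves all up thresholds by $+\Sigma$ and all down thresholds by $-\Sigma$, and leaves the t-graph unchanged. It may stabilize the image of a persistently unstable state, but no transition of the t-graph leads there. Mapping II has $k=n$ and $\Sigma=0$.

## 3 Flipping the most unstable element

In this section we replace (iii) by a rule, applied to hysterons and spins alike: the unstable element with the largest absolute field flips first, with ties broken by index.

**Result 1.** *Under this rule, every system of $n$ hysterons has a mapping satisfying (i) and (ii) with $\Sigma=0$ and $k=\lceil\log_2(n+1)\rceil$. It also reproduces the transitions that involve race conditions. If all $2^n$ states are stable at a common $U$, then no mapping satisfying (i) has smaller $k$, for any $\Sigma$ and any update rule.*

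**A shared counter.—** The idea is that a spin can infer its own phase from the total $m_0=\sum_js_j$ and the phases of all other spins. We store the total in a counter of the type introduced by Kautz for threshold circuits [11].

Let $\ell=\lceil\log_2(n+1)\rceil$. Put $\omega_a=2^a$ for $0\le a<\ell-1$ and $\omega_{\ell-1}=n+1-2^{\ell-1}$, and let $K=\sum_a\omega_ay_a$. The visible and hidden spins have fields

$$f_i=U-u_i^++\sum_{j\ne i}(c_{ij}-\sigma_i)s_j+\sigma_iK=h_i+\sigma_i(K-m_0), \tag{2}$$

$$g_a=U+\Lambda\Big(m_0-\sum_{a'>a}\omega_{a'}y_{a'}-2^a+\tfrac12\Big). \tag{3}$$

Neither contains a self-coupling. Choose $A$ larger than every value of $|f_i-U|$, and take $\Lambda>6A$.

All transitions occur at $|U|\le A$. In this range $|g_a|>2A>|f_i|$, so unstable hidden spins always flip first, and $g_a$ has the sign of its bracket. Each hidden spin depends only on $S$ and on higher hidden spins. The hidden spins therefore settle in a unique state $y(S)$ after finitely many flips.

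In this state the top bit is 1 exactly when $m_0\ge2^{\ell-1}$. The remainder $m_0-\omega_{\ell-1}y_{\ell-1}$ lies in $[0,2^{\ell-1}-1]$, and the lower bits form its binary expansion. Hence $K=m_0$ and $f_i=h_i$ whenever a visible spin gets to flip. The rule thus selects the same element in both systems, and the stable states correspond one to one.

For $U>A$, stability forces all $s_i=1$, and Eq. (3) then forces all $y_a=1$. This is the pure saturated state. The case $U<-A$ is analogous, so (i) and (ii) hold for all $U$.

**The counter cannot be smaller.—** Consider any mapping. Let $C$ be the coupling matrix among its visible spins, so that $C_{ii}=0$, and put $Q(v)=v^{\mathsf T}Cv$.

Suppose that $X(S)$ and $X(S')$ are distinct, are stable at the same $U$, and have the same hidden part. At each $i$ where they differ, stability gives $(S-S')_i\,(C(S-S'))_i>0$. Summing gives $Q(S-S')>0$.

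We now construct $n+1$ states whose pairwise differences all have $Q\le0$. The inductive step is that of Kleitman [12], which Spink adapted to count local optima of quadratic functions [13]. Start with the zero state. Given $j$ suitable states supported on the first $j-1$ coordinates, let $S^*$ minimize $\psi(S)=\sum_l(C_{jl}+C_{lj})s_l$ among them. Add the state $S^*+\mathbf e_j$, where $\mathbf e_j$ is the $j$th unit vector. For every earlier state $S$,

$$Q(S^*+\mathbf e_j-S)=Q(S^*-S)+\psi(S^*)-\psi(S)\le0. \tag{4}$$

The resulting $n+1$ states need distinct hidden parts, so $2^k\ge n+1$. This proves Result 1.

For example, a thousand hysterons in the large-span limit require exactly $1010$ spins, where mapping II uses $2000$.

## 4 Race-free mappings

The counter relies on the update rule, because a flip of a high bit can destabilize many visible spins. In this section we avoid such races. We confine $U$ to a bounded interval, which contains all shifted thresholds and may be arbitrarily large.

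**Result 2.** *A mapping satisfying (i)–(iii) exists*

- *(a) with $k=O(\sqrt{n\log n})$, for arbitrary real parameters, if all well-defined transitions are monotonic;*
- *(b) with $k=O(\sqrt{n(p+\log n)})$, for arbitrary avalanches, if all $u_i^\pm$ and $c_{ij}$ are integers of magnitude at most $2^p$.*

*In the large-span limit of any system, (a) holds with $\Sigma=0$.*

We split the visible spins into blocks and give each block its own copy of the counter. A copy is changed only while its block is temporarily empty, with the contents held in a shared buffer. Balancing the size of the buffer against the number of copies produces the square root.

### 4.1 A controller made of spins

The hidden spins execute a *program*: a directed graph without self-loops, along which one token moves. Its data are the visible spins, the driving, and a set of register bits. Each edge has a *guard*, a strict affine inequality in the data, and the token leaves a node along an edge whose guard holds. Guards that do not involve $U$ are chosen so that equality never occurs. We use three kinds of nodes.

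- A *test* node has two edges with complementary guards.
- A *set* node has one edge, whose guard always holds, and which assigns a fixed value to one register bit.
- A *wait* node holds the token as long as given linear equations $\psi_1=\dots=\psi_r=0$ are satisfied. These have integer coefficients and involve only bits. The two exits have guards $\pm\Psi>\frac12$, where $\Psi=\sum_aL^a\psi_a$. For large $L$, $\Psi$ vanishes only if all equations hold, and otherwise has the sign of the last nonzero $\psi_a$.

Appendix A realizes a program with two hidden spins per node, edge and register bit. The realization has three properties.

- **(P1)** If at most one guard of the current node holds, the program advances with one hidden spin unstable at a time. If no guard holds, all hidden spins are stable.
- **(P2)** In every stable state there is exactly one token. It sits on a node, and none of that node's guards hold.
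- **(P3)** Visible spins may be coupled to register bits and to an indicator of each edge. On the edge of a set node, the indicator first turns on, and then the bit is set. The indicator turns off in the last flip before the token arrives.

**Subroutines and loading.—** A subroutine call costs $O(1)$ nodes and one return bit. That bit is set before the call, found by a chain of tests afterwards, and then cleared.

We also need to *load* an $\ell$-bit register with one of $r$ affine functions of the other data, with integer values in $[0,2^\ell)$. The function is selected by a one-hot register, meaning one with a single raised bit. We clear the target register and treat its bits from the top down: raise the bit, compare the register with the selected function, and lower the bit if the register is too large. The comparison is a shared subroutine with $O(r)$ nodes, so a load costs $O(r+\ell)$ nodes.

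### 4.2 Flipping one visible spin at a time

Rescale the hysteron parameters so that all $|U_j^\pm(S)|<1/16$. Divide the visible spins into $\lceil n/b\rceil$ blocks of size at most $b=\lceil\sqrt{n\log_2n}\rceil$, and define the moments $m_r=\sum_ll^rs_l$ for $r=0,1,2$.

The following registers act on the visible spins:

- binary registers $R_0,R_1,R_2$, each with $O(\log n)$ bits;
- a bias $\beta\in\{0,\pm\frac12\}$, stored in two bits;
- for each block $g$, a binary counter $K_g$ with $O(\log n)$ bits and a lock bit $L_g$;
- unary registers $P_g\in[-4,4]$, $Y\in[-4b-8,4b+8]$ and $Z\in[-1,1]$.

The bits of a unary register are raised in a fixed order, so that a step of $\pm1$ is a single flip. The *offset* of block $g$ is $D_g=K_g+P_g+Y+Z-\Lambda L_g$, where the integer $\Lambda$ exceeds the range of $K_g+P_g$.

Some steps of $Z$ will be *delayed*: the indicator of the edge that makes the step adds the opposite step to all offsets. By (P3), a delayed step $\epsilon=\pm1$ changes the offsets successively by $-\epsilon$, $+\epsilon$ and $+\epsilon$. The last change occurs just as the token arrives.

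**Fields.—** Spin $j$ in block $g$ has the field

$$f_j=U-u_j^++\sum_{l\ne j}\big[c_{jl}-\sigma_j+(j-l)^2-4w\big]s_l+\sigma_jR_0-(j^2R_0-2jR_1+R_2)+\beta+w(D_g-2). \tag{5}$$

An up ($\tau=1$) or down ($\tau=-1$) transition will take place at $U=2\tau w+u$, with $|u|\le1/8$. In these terms,

$$f_j=w(e_g+4s_j-2)+\phi_j,\qquad e_g=D_g+2\tau-4m_0, \tag{6}$$

where $\phi_j$ is independent of $w$ and of the offsets. If the $R_r$ hold the moments of a state $S^*$, then

$$\phi_j=h_j(S,u)+\sigma_j\sum_l(s_l^*-s_l)+\sum_l(j-l)^2(s_l-s_l^*)+\beta. \tag{7}$$

Our rescaling ensures that $|h_j(S,u)|+\sigma_j<\frac12$. We take any $w>1$ that exceeds $|\phi_j|$ for all states and register contents. Equation (6) then gives three facts.

- **(F1)** If $|e_g|\le1$, all spins of block $g$ are stable.
- **(F2)** If $e_g=2\epsilon$ with $\epsilon=\pm1$, the spins that could flip in direction $\epsilon$ have $f_j=\phi_j$. The others are stable.
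- **(F3)** A block of zeros is stable whenever $e_g\le1$.

**Writing.—** Suppose that $Z=0$ and all $e_g=0$. We want to flip spin $i$, which has the appropriate phase, in direction $\epsilon$. It is specified by one-hot registers for its block $g$ and for its position $\pi$ in that block. Let $S^*$ be the state after the flip.

1. Load the $R_r$ with the moments of $S^*$, load a $b$-bit register $\hat s$ with block $g$ of $S^*$, and set $\beta=\epsilon/2$.
2. Step $Y$ by $\epsilon$. Then make a delayed step of $Z$ by $\epsilon$ into a wait node $(g,\epsilon)$.
3. After leaving this node, step $Y$ twice by $\epsilon$, reset $Z$ to 0, and step $Y$ once more by $\epsilon$.

For $l$ in block $g$, write $\pi_l$ and $\hat s_l$ for the bits at the position of $l$. The wait node has the equations

$$\sum_{l\in g}\pi_l=1,\quad \hat s_l=s_l+\epsilon\pi_l\ \ (l\in g),\quad R_r=m_r+\epsilon\sum_{l\in g}l^r\pi_l,\quad 2\beta=\epsilon,\quad e_{g'}=2\epsilon\ \ (\text{all }g'). \tag{8}$$

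Here $\tau$ is read from a register bit. For fixed $g$, the quantities loaded in step 1 are affine in the data, as required. The node has two further exits, with guards $\pm(U-2\tau w)>1/8$. These never hold during a transition and serve only to secure (ii).

During the write, $\epsilon e_{g'}$ runs through the following values in every block:

$$0,\ 1,\ 0,\ 1,\ \mathbf{2},\ \mathbf{-2},\ -1,\ 0,\ -1,\ 0.$$

By (F1), only the two bold values need attention. At the first, the token is waiting, and Eq. (7) gives

$$\phi_j=h_j(S,u)+\epsilon\sigma_j+\epsilon\big[\tfrac12-(j-i)^2\big].$$

By (F2), spin $i$ is the only unstable spin. Its flip produces the second bold value, where $\phi_j=h_j(S^*,u)+\epsilon/2$ has sign $\epsilon$. All visible spins are then stable. Equations (8) now fail, so exactly one exit opens.

A write is therefore race-free. It restores $Z=0$ and all $e_{g'}=0$, and changes $Y$ by $4\epsilon$.

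**Updating the counters.—** We call a configuration *normal* if $K_g=4m_0$, $P_g=L_g=Z=0$ and $Y=-2\tau$. A write in direction $\epsilon$ turns this into

$$K_g=4m_0-4\epsilon,\qquad Y=-2\tau+4\epsilon. \tag{9}$$

To restore normality, we first repeat the following four times: step each $P_g$ by $\epsilon$, and then step $Y$ by $-\epsilon$. This keeps $|e_g|\le1$. It ends with $P_g=4\epsilon$, $Y=-2\tau$ and all $e_g=0$.

We then treat the blocks one by one.

1. Load the contents of block $g$ into a $b$-bit buffer.
2. Empty the block by writing each raised spin down. This lowers $Y$ by at most $4b$.
3. Raise $L_g$, return $P_g$ to 0, and load $K_g$ with four times the sum of $m_0$ and the number of raised buffer bits. Then lower $L_g$.
4. Write the spins marked in the buffer back up.

In step 3, block $g$ is stable by (F3), and the other blocks are unaffected. The sum $K_g+P_g$ ends at its previous value, so again $e_g=0$. After the last block, the configuration is normal.

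Writing, emptying, refilling and stepping $Y$ are shared subroutines of total size $O(b+n/b)$. Each block adds $O(\log n)$ nodes and bits. The total size is

$$O\big(b+(n/b)\log n\big)=O\big(\sqrt{n\log n}\big). \tag{10}$$

### 4.3 Reproducing the t-graph

**Pure states.—** In $X(S)$ the token sits at a wait node that we call *rest*. Its equations require $R_r=m_r$ and $K_g=4m_0$. They also fix every other register bit at a default value, with $P_g=L_g=Y=Z=\beta=0$. The equation $m_0-R_0=0$ is listed last. In a pure state, Eq. (5) becomes

$$f_j=h_j(S,U)+2w(2s_j-1). \tag{11}$$

This gives the stability ranges in (i), with $\Sigma=2w$.

**Leaving and returning to rest.—** Consider a transition of direction $\tau$, in which hysteron $i$ is the only unstable element of $S$ at driving $u$. In $X(S)$ all $e_g=2\tau$, and spin $i$ is the only unstable spin. Its flip gives $e_g=-2\tau$.

Equation (7) now gives $\phi_i=h_i(S,u)$, which has sign $\tau$. For $j\ne i$, the term $\tau(j-i)^2$ dominates $\phi_j$. All visible spins are therefore stable by (F2).

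The token leaves through the exit determined by the sign of $m_0-R_0$. The program records $\tau$ and steps $Y$ twice by $\tau$. This yields Eq. (9) with $\epsilon=\tau$, and we update the counters.

To return to rest from a normal configuration, the program branches on $\tau$, loads $R_r=m_r$ and sets $\beta=0$. It steps $Z$ by $-\tau$, steps $Y$ twice by $\tau$, and resets all work bits. A delayed step of $Z$ by $\tau$ then leads into the rest node. We have $|e_g|\le1$ until the final flip, which produces the pure state.

**Monotonic avalanches.—** In case (a), we return to rest after every hysteron flip. By Eq. (11), the spins that could flip in direction $\tau$ then feel the hysteron fields at driving $u$, and the others are stable. The avalanche thus continues or stops exactly as it does for the hysterons. This proves (i) and (iii).

Equation (11) is also the field of the original system with its spans increased by $\Delta\sigma=4w$. The same spins therefore reproduce that system without backlash, whatever the original parameters. Since $w$ may be any sufficiently large number, this covers the large-span limit.

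**Mixed avalanches.—** In case (b), the program completes the avalanche before it returns to rest. Describe hysteron $j$ by a word of $\ell=O(p+\log n)$ bits. The word lists $j$, the phase $s_j$, and the current threshold $u_j^+-\sigma_js_j-\sum_{l\neq j}c_{jl}s_l$, in the original units and shifted to be nonnegative. Its numerical value is an affine function of $S$. We may assume $\ell\le n$, since otherwise mapping II already meets the bound.

Divide the hysterons into $O(\sqrt{n\ell})$ groups of $\lceil\sqrt{n/\ell}\rceil$, padding the last group with repetitions. The concatenated words of a group again form an affine function of $S$, with $O(\sqrt{n\ell})$ bits.

The program loads the groups in turn into a single register. A shared subroutine tests each word against $u=U-2\tau w$, and copies the index and phase of any unstable hysteron. If one is found, $O(b+n/b)$ tests convert its index to one-hot form. The program then writes that spin, updates the counters, and searches again. If none is found, it returns to rest.

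The search does not alter any visible field, and adds $O(\sqrt{n\ell})$ nodes and bits. This proves (i) and (iii) in case (b).

**No other stable states.—** By (P2), a stable state has its token at a wait node whose equations hold, since test and set nodes always have an open exit. At a node $(g,\epsilon)$, stability would require both $|U-2\tau w|\le1/8$ and Eqs. (8). These conditions make the spin selected by $\pi$ unstable, as computed above. The token is therefore at rest, and the state is pure. This proves (ii) and completes Result 2.

## 5 The cost of avoiding race conditions

We now show that the square root is unavoidable.

**Result 3.** *There is a constant $c>0$ with the following property. For every large $n$ there is a system with only well-defined, monotonic transitions, and with integer parameters of size $O(n\log n)$, for which every mapping satisfying (i) and (iii) has $k\ge c\sqrt n$. This holds for any backlash.*

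The reason is that a hidden spin can strongly influence only about $k$ visible spins without causing a race, while most visible spins need such an influence.

### 5.1 An addressable memory

Let $q=\lceil\log_2n\rceil$ and $N=n-q-3$. We take independent *control* hysterons with phases $a_1,\dots,a_{q+3}$, where the $r$th has thresholds $\pm r$. Put

$$\xi=a_1-a_2+a_3-\tfrac12,\qquad \alpha=(2a_4-1,\dots,2a_{q+3}-1).$$

The *data* hysterons $i=1,\dots,N$ have distinct labels $\nu_i\in\{\pm1\}^q$ and fields

$$h_i=U+i+4n\big[\nu_i\cdot\alpha+4q\xi+(7q-1)(2s_i-1)\big]. \tag{12}$$

The bracket is an odd integer, so it fixes the sign of $h_i$ for $|U|\le q+4$. In this range, hysteron $i$ flips up only when $(a_1a_2a_3)=(101)$ and $\alpha=\nu_i$. It flips down only when $(a_1a_2a_3)=(010)$ and $\alpha=-\nu_i$.

The first pattern can be entered only by raising $a_1$, and the second only by lowering it. The address $\alpha$ cannot change in either pattern. For larger $|U|$, data hysterons flip singly at distinct thresholds. All transitions are thus well defined and monotonic.

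Any address can be set by sweeping to $\pm(r+\frac12)$ for $r=q+3,\dots,4$, as in the nested Preisach model [14]. Starting from $a_1=a_2=a_3$, these sweeps avoid both patterns. The sweep through $3.5,-2.5,1.5,3.5$ then writes a 1, and its mirror image writes a 0. In particular, all data states are reachable.

Write the data as $x\in\{\pm1\}^N$. For each $x$, fix a *path* of transitions that starts with all controls at 0, reverses $x_1,\dots,x_N$ in this order, and ends at $-x$ with all controls at 0. Both endpoints are stable at $U=0$.

### 5.2 Counting hidden spins

Consider a mapping satisfying (i) and (iii). Let $y\in\{0,1\}^\kappa$ collect the $\kappa=k+q+3$ non-data spins. The data spins have fields

$$f=Cx+Wy+U\mathbf 1+\text{const},\qquad C_{ii}=0.$$

Along the paths, avalanches occur at no more than $2(q+3)\le2^\kappa$ values of $U$. A spin state within an avalanche, together with $U$, determines the end of that avalanche. The data there equal $x$ with an initial segment reversed. Each such combination of state and $U$ therefore lies on at most $N+1\le2^\kappa$ paths.

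We use the following fact, proved in Appendix B.

**Lemma.** *For each $\eta\in(0,1)$ there is $\delta(\eta)>0$ such that the following holds for all large $t$. Let $M$ be a real $t\times t$ matrix, let $d,d'\in\mathbb R^t$ and $r_i>0$, and let $\mathcal A,\mathcal B\subset\{\pm1\}^t$ each have at least $2^{(1-\delta)t}$ elements. Then (A) and (B) cannot both hold.*

- *(A) Each $z\in\mathcal A$ has $|(Mz+d)_i|\le r_i$ for all but at most $\delta t$ indices.*
- *(B) Each $x\in\mathcal B$ has $x_i(Mx+d')_i\ge0$ for all but at most one index, and $x_i(Mx+d')_i>2r_i$ for at least $\eta t$ indices.*

Fix the absolute constants $\delta_1=\delta(1/2)$, $\eta=\delta_1/8$, $\delta_2=\delta(\eta)$ and $\zeta=\eta\delta_2/8$. Put $t=\lceil15\kappa/\min(\delta_1,\delta_2)\rceil$. Note that $\kappa>\log_2n$ is large. We assume $\kappa\le c'\sqrt N$ for a sufficiently small constant $c'$, and derive a contradiction.

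**Range of the fields.—** Call a non-data spin *common* if it flips on at least $2^{N-10\kappa}$ paths, and put $\lambda_i=\sum_{\mu\text{ common}}|W_{i\mu}|$. For all but a fraction $\kappa2^{-10\kappa}$ of the $x$, the only non-data spins that flip on the path are common.

For these $x$, stability of both endpoints at $U=0$ gives $x_i(Cx)_i>-\lambda_i/2$. For uniformly random $x$, the sign $x_i$ is independent of $(Cx)_i$. It follows that $\lambda_i>0$ and

$$\Pr\big[(Cx)_i\ge\lambda_i/2\big]\le2\kappa\,2^{-10\kappa}. \tag{13}$$

Put $\rho_i=\lambda_i/(16\kappa)$. We claim that, for uniform $x$ and a uniformly random set $T'$ of $t-1$ indices other than $i$,

$$\Pr\Big[\Big|\sum_{j\in T'}C_{ij}x_j\Big|>\rho_i\Big]\le\zeta. \tag{14}$$

Suppose not, and draw $r=\lfloor(N-1)/(t-1)\rfloor$ disjoint random sets of this kind. With probability at least $\zeta/2$, at least $\zeta r/2\ge8\kappa$ of their sums exceed $\rho_i$ in magnitude. Given the sets and the magnitudes, the signs of the nonzero sums are independent and uniform.

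With conditional probability at least $2^{-8\kappa-1}$, the first $8\kappa$ large sums are positive and the remainder of $(Cx)_i$ is nonnegative. Thus $(Cx)_i>\lambda_i/2$ with probability at least $\zeta2^{-8\kappa-2}$. This contradicts Eq. (13).

**Most spins are close to threshold.—** Among the pure states with all controls at 0, at least $2^{N-\kappa}$ share the same $y$. Let $\mathcal S$ be their set of data states. Call index $i$ *stiff* in $x\in\mathcal S$ if $|f_i|>2\rho_i$ in that pure state at $U=0$. We claim that at most a fraction $2\eta$ of the pairs $(x,i)$ are stiff.

Suppose not, and draw a random set $T$ of $t$ indices. Let $C_{TT}$ be the corresponding submatrix of $C$. Applying Markov's inequality twice in each case gives two statements.

- With probability at least $\eta/2$, at least a fraction $\eta/2$ of $\mathcal S$ has $\eta t$ or more stiff indices in $T$.
- By Eq. (14), with probability at least $1-2\zeta/\delta_2=1-\eta/4$, at least half of all $z\in\{\pm1\}^T$ have $|(C_{TT}z)_i|\le\rho_i$ for all but at most $\delta_2t$ indices.

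Choose $T$ with both properties. The second gives a set $\mathcal A$ satisfying (A) with $r_i=\rho_i$. In the first, fix the most frequent values of the data outside $T$. This leaves a set $\mathcal B$ of at least $(\eta/2)2^{t-\kappa}$ states satisfying (B). The Lemma with $M=C_{TT}$ excludes this, which proves the claim.

**A strong coupling causes a race.—** By the claim, at least $N/2$ indices are stiff for at most a fraction $4\eta$ of $\mathcal S$. Each of them has a common spin $\mu$ with $|W_{i\mu}|\ge\lambda_i/\kappa=16\rho_i$. Some single $\mu$ serves at least $N/(2\kappa)\ge t$ of these indices. Let $T$ consist of $t$ of them.

At least half of $\mathcal S$ has at most $8\eta t=\delta_1t$ stiff indices in $T$. Fixing the data outside $T$ gives a set $\mathcal A$ of size at least $2^{t-\kappa-1}$. It satisfies (A) with $M=C_{TT}$ and $r_i=2\rho_i$.

On the other hand, $\mu$ flips at no fewer than $2^{N-11\kappa}$ distinct combinations of spin state and $U$. Fixing $y$, $U$ and the data outside $T$ leaves a set $\mathcal B$ of at least $2^{t-13\kappa}$ states. By (iii), all data spins are stable before this flip, and all but at most one are stable after it.

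The fields before and after the flip differ by $\pm W_{i\mu}$. Their average $\bar f$ therefore satisfies

$$x_i\bar f_i\ge|W_{i\mu}|/2\ge8\rho_i>2r_i$$

for all but at most one $i\in T$. On $\mathcal B$, the average has the form $C_{TT}x+d'$ with fixed $d'$. This is (B) with $\eta=1/2$, and contradicts the Lemma.

Hence $\kappa>c'\sqrt N$. Since $k=\kappa-O(\log n)$, Result 3 follows. Enlarging all spans only adds backlash to the paths, so the bound also holds in the large-span limit of this system.

## 6 Outlook

We have shown that hysterons can share the spins that supply their memory. Under the most-unstable rule, the optimal number of additional spins is exactly $\lceil\log_2(n+1)\rceil$. Without race conditions, the worst-case number lies between $c\sqrt n$ and $O(\sqrt{n\log n})$, both for monotonic avalanches and for polynomially bounded integer parameters. The treatment of race conditions thus changes the cost from logarithmic to polynomial.

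We close with the limits of these results. The race-free construction has large constants and widely separated coupling strengths, so it improves on spin pairs only for large $n$. It uses a bounded driving range, and it introduces backlash outside the large-span limit. It does not cover mixed avalanches with arbitrary real parameters, for which $2n$ remains the best race-free bound we know. Our lower bounds assume that each hysteron phase is displayed by a spin, and that thresholds are preserved up to backlash. Whether other encodings are cheaper, and whether the factor $\sqrt{\log n}$ can be removed, remain open.

## Appendix A: Realizing a program

We first build the controller from hysterons. The token moves by a handshake, as in asynchronous circuit design [15] and asynchronous threshold networks [8].

**Fields.—** Give each node and each edge $v$ an element $z_v$. The predecessors and successors of a node are its incoming and outgoing edges. Those of an edge are its tail and its head. Let $I_v$, $O_v$ and $E_v$ count the raised predecessors, the raised successors, and all remaining raised token elements other than $v$. The field of $z_v$ is

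$$F_v=2I_v-4O_v-8E_v+4z_v-2+\gamma_v. \tag{15}$$

- For an edge, $\gamma_v>0$ is its guard, scaled so that $|\gamma_v|<1$ for all data.
- For a set node, $\gamma_v=1+2\chi$. Here $\chi=1$ if its register bit differs from the assigned value, and $\chi=0$ otherwise.
- For the rest node, $\gamma_v=3-2z_v$.
- For all other nodes, $\gamma_v=1$.

A register bit $\varrho$ has field $\varrho-\frac12$, plus the elements of the edges that set it to 1, minus those of the edges that set it to 0.

**Motion.—** Along an edge $e$ from $v$ to $v'$, the raised elements run through

$$\{v\}\to\{v,e\}\to\{e\}\to\{e,v'\}\to\{v'\}.$$

In $\{v\}$, an outgoing edge has $F_e=\gamma_e$, so it rises exactly when its guard holds. In $\{v,e\}$ we have $F_v=-2+\gamma_v$. This is negative unless a register bit must still be set, in which case that bit flips first. In $\{e\}$ we have $F_{v'}=\gamma_{v'}>0$, and in $\{e,v'\}$ we have $F_e=-2+\gamma_e<0$.

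Every other raised element has $F\ge2+\gamma>0$. Every other lowered element has either $I=0$ and $O+E\ge1$, or $I=E=1$, and hence $F<0$. This proves (P1) and (P3), with $z_e$ as the indicator.

**Stable states.—** A raised edge can be stable only if $E_e=0$, so at most its two endpoints are raised as well. Each possibility is unstable:

- in $\{e\}$, the head rises;
- in $\{e,v'\}$, the edge falls;
- in $\{v,e,v'\}$, the head falls;
- in $\{v,e\}$, either the tail falls or a register bit flips.

Hence no edge is raised. Two or more raised nodes are unstable because $E\ge1$, and if nothing is raised, the rest node rises. This proves (P2).

**Conversion to spins.—** Each controller element has a field $F^0+\lambda z$ with $\lambda\ge0$. Following mapping II [7], we replace it by a spin B with field $F^0+\lambda z_{\mathrm A}$ and a spin A with field $z_{\mathrm B}-\frac12$. All other elements read only A. A flip then becomes a flip of B followed by a flip of A, with no race, and A agrees with B in every stable state.

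Finally, every spin must couple to $U$ with coefficient 1. If a field contains $U$, we rescale it, and interchange the two phases of that spin if the coefficient is negative. A field without $U$ never vanishes. We multiply it by a large constant and add $U$, which changes no sign in the bounded driving range.

## Appendix B: Proof of the Lemma

Suppose that (A) and (B) hold. Let $I(x)$ be the set of indices with $x_i(Mx+d')_i>2r_i$. Group the pairs $(x,z)\in\mathcal B\times\mathcal A$ by their sum $v=x+z$, and let $J(v)$ be the zero set of $v$. Within a group, a pair is determined by the values of $x$ on $J(v)$.

Call a pair *typical* if $|I(x)\cap J(v)|\ge\eta t/4$. Applying Hoeffding's inequality to uniform $z\in\{\pm1\}^t$ for each $x$ shows that at most $4^te^{-\eta t/8}$ pairs are not typical.

Let $(x,z)$ be typical, and let $(x',z')$ be in the same group. Then $M(x-x')=M(z'-z)$. By (A), its $i$th entry has magnitude at most $2r_i$, apart from at most $2\delta t$ indices.

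If $i\in I(x)$ and $x_i'=-x_i$, then (B) gives

$$x_i\big(M(x-x')\big)_i=x_i(Mx+d')_i+x_i'(Mx'+d')_i>2r_i,$$

except possibly at one index. Hence $x'$ differs from $x$ in at most $2\delta t+1\le3\delta t$ indices of $I(x)$.

A group containing a typical pair thus has at most $2^{|J(v)|-\eta t/4+H(3\delta)t}$ members, where $H$ is the binary entropy and $\delta<1/6$. Since $\sum_v2^{|J(v)|}=4^t$, we obtain

$$4^{(1-\delta)t}\le|\mathcal A||\mathcal B|\le4^t\big(e^{-\eta t/8}+2^{-\eta t/4+H(3\delta)t}\big).$$

This is false for sufficiently small $\delta$ and all large $t$.
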